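\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm:main}{Theorem \ref{main}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\EEE}{\mathcal{E}}

\title{Invariant Densities for Ballistic Random Walks in Reversible Dynamic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on $\ZZ$ in a stationary, reversible dynamic random environment. We show that, unless the walk has zero speed, the environment seen from the walker has an invariant measure that is absolutely continuous with respect to the law of the environment. No mixing, monotonicity or renewal structure is assumed, and reversibility can be weakened to a sector condition. For elliptic walks in spatially ergodic environments, the two measures are equivalent and the invariant measure is approached in total variation. In particular, this holds for the random walk on the symmetric exclusion process at every non-critical density.
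\end{abstract}

\noindent\textbf{\textit{Keywords---}} Dynamic Random Environment, Environment Seen from the Walker, Invariant Density, Exclusion Process, Reversibility, Square Function

\section{Introduction}

The subject of this paper is the long-time law of a one-dimensional dynamic random environment, viewed from a particle that moves through it.

Our main result, Theorem \ref{main}, says that in a reversible environment a non-zero speed forces this law to have a density with respect to the equilibrium law. It is deduced from Theorem \ref{observer}, which bounds the law of a reversible Markov chain at certain hitting times of an arbitrary adapted process. The latter result involves no spatial structure on the environment and may have other uses.

An invariant density is the starting point of the approach to random media developed by Kozlov \cite{Koz} and others, since it makes the ergodic theorem available under the original law of the medium. When an equivalent invariant measure exists, the static and dynamic points of view are said to be equivalent. For static environments on $\ZZ$ the question is well understood: a transient elliptic walk has an invariant density exactly when its speed is non-zero. See Alili \cite{Ali} and Conze and Guivarc'h \cite{CG} for nearest-neighbour walks, and Br\'emont \cite{Bre02,Bre09} for bounded jumps. These works solve the invariance equation as a recursion in space, which is not possible once the environment moves. For static i.i.d.\ environments in higher dimensions, see \cite{BS,BCR,Per}.

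In dynamic environments, invariant densities have been obtained from quantitative mixing. Dolgopyat, Keller and Liverani \cite{DKL} treat weakly perturbed walks in rapidly mixing environments. Avena, Blondel and Faggionato \cite{ABF} treat perturbations that are small compared with the spectral gap. Bethuelsen and V\"ollering \cite{BV}, going beyond the uniform mixing used by Redig and V\"ollering \cite{RV}, obtain equivalence from conditional mixing bounds, which they check using coupling estimates that are summable in time. An invariant density for a tracer in a class of compressible velocity fields is constructed in the recent preprint \cite{Comp}.

These mixing conditions fail for the basic conservative example, the symmetric exclusion process, which has no spectral gap and whose correlations decay like $t^{-1/2}$. For the walk driven by this process, Hil\'ario, Kious and Teixeira \cite{HKT} proved a law of large numbers and a central limit theorem outside an interval of densities, using the renewal structure of Huveneers and Simenhaus \cite{HS}. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} then showed that this interval is a single point $\rho_c$. In the introduction to \cite{CKR}, finding an invariant measure for the environment seen from this walker is described as beyond existing methods. We settle the problem for all $\rho\neq\rho_c$, as a special case of the following theorem. Here $\mu$ is the stationary law of the environment, $\theta$ is the spatial shift and $\omega_n$ is the environment seen from the walker $X_n$. The steps of $X$ are assumed to have bounded second moments.

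\begin{thm:main}
Suppose that the environment is reversible, or more generally sectorial, and that $X_n/n$ does not converge to $0$ in probability.
\begin{enumerate}
\item[(a)] The chain $(\omega_n)$ has an invariant probability measure $Q\ll\mu$.
\item[(b)] If the walk is also elliptic and $\theta^2$ is ergodic, then $Q$ is unique and equivalent to $\mu$, and the law of $\omega_n$ converges to $Q$ in total variation.
\end{enumerate}
\end{thm:main}

To see why no mixing is needed, consider the environment at the moment when the walker first reaches a distant site $x$. If this time were deterministic, the environment would have law $\mu$. So the only way in which the walker can bias what it sees is through the choice of its arrival time. Suppose that, with roughly time $u$ to go, the forecast of the arrival time changes by $\epsilon u$. For a reversible chain, this changes the forecast of any observable by $O(\epsilon)$. Moreover, the change is controlled by the part of the $L^2$ norm that the chain dissipates in time $u$, and so its cost in $L^2$ is only a factor $1+O(\epsilon^2)$. Finally, a path of positive speed is nearly straight at most places and scales, so that the values of $\epsilon$ are typically square summable over dyadic $u$. The product of the costs is therefore bounded, uniformly in $x$.

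The theorem says nothing about walks of zero speed, and in particular it does not decide what happens at $\rho_c$. It gives no rate of convergence. We show by examples that its conclusion can fail if the speed is zero, if the assumption on the dynamics is dropped, or if $\ZZ$ is replaced by $\ZZ^2$.

The sections are arranged as follows. Section \ref{Environments} defines sectorial environments and proves the $O(\epsilon^2)$ estimate. Section \ref{Walker} defines the walk and states the main result. Section \ref{Regular} introduces the regular times of a path, proves Theorem \ref{observer} and shows that a ballistic path has many regular times. It does not depend on Section \ref{Walker}. Section \ref{MainProof} proves Theorem \ref{main}, and Section \ref{Examples} contains the application to particle systems and the counterexamples. Two auxiliary estimates are proved in the appendix.

Several ingredients are classical. Bounding a maximal function of a self-adjoint semigroup through its time derivatives goes back to Stein \cite{Ste}, and maximal inequalities of this kind were applied to hitting times by Basu, Hermon and Peres \cite{BHP}. The square summability of deviations from linearity is due to Dorronsoro \cite{Dor} and Jones \cite{Jon}, and our count of record times is a version of the lemma of Pliss \cite{Pli}. Passing from a non-singular limit to an equivalent invariant measure is also a familiar step \cite{Koz,Ras,BCR}. What is new is the norm-preserving majorant of Proposition \ref{majorant}, and the sequence of stopping times that turns it into Theorem \ref{observer}.

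\section{Reversible and Sectorial Environments}
\label{Environments}

We begin by isolating the one property of the dynamics that we use. We then derive from it an estimate for a single change in the forecast of an arrival time.

Let $(\Omega,\mu)$ be a standard Borel probability space and let $P$ be a Markov kernel on $\Omega$ with $\mu P=\mu$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of real $L^2(\mu)$. An \emph{environment} is a process $(\eta_n)_{n\geq0}$, adapted to a filtration $(\FFF_n)$, such that $\eta_0$ has law $\mu$ and
\[
\EE(\phi(\eta_{n+1})\mid\FFF_n)=P\phi(\eta_n)
\]
for all bounded measurable $\phi$.

We call $P$, or the environment, \emph{sectorial} with constant $K\geq1$ if there is a semigroup $(S_t)_{t>0}$ of contractions of $L^2(\mu)$, smooth in $t$, such that $S_n=P^n$ for all positive even integers $n$ and
\begin{equation}
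\label{sectorial}
t^2\|S_t'\phi\|^2\leq K^2\left(\|\phi\|^2-\|S_t\phi\|^2\right),\qquad t>0,\quad\phi\in L^2(\mu).
\end{equation}
Primes denote derivatives in $t$. The operators $S_t$ are not required to preserve positivity.

Every reversible $P$ is sectorial with $K=1$. Indeed, $P$ is then self-adjoint and we can take $S_t=|P|^t$. By the spectral theorem, \eqref{sectorial} reduces to the inequality $y^2e^{-2y}\leq1-e^{-2y}$ for $y\geq0$. The name is explained by Proposition \ref{sector}, which shows that \eqref{sectorial} also follows from the usual sector condition on a generator.

We write $\phi_t=S_t\phi$. Differentiating the identity $S_{s+t}=S_sS_t$ gives $S'_{s+t}=S_sS'_t$ and $S''_{s+t}=S'_sS'_t$. In particular, $\|\phi'_t\|$ is non-increasing in $t$. Also, \eqref{sectorial} implies that $S'_t$ has operator norm at most $K/t$.

\begin{prop}
\label{majorant}
Let $P$ be sectorial with constant $K$. Let $0<\alpha<1$ and $u>0$, and set $c=5K^2\alpha^{-3}$. For every $\phi\in L^2(\mu)$ there is a function $\psi\geq0$ with $\|\psi\|\leq\|\phi\|$ such that, for every even integer $s\in[\alpha u,u/\alpha]$,
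\begin{equation}
\label{majorantbound}
|P^s\phi|\leq\left(1+c^2\left(\frac su-1\right)^2\right)^{1/2}\psi\qquad\mu\text{-a.e.}
\end{equation}
\end{prop}

\begin{proof}
Let $d^2=\|\phi\|^2-\|\phi_u\|^2$, with $d\geq 0$, and define
\[
D=u|\phi'_u|+u\int_{\alpha u}^{u/\alpha}|\phi''_t|\,dt,
\]
where the integral is taken in $L^2(\mu)$. Taylor's formula with integral remainder gives
\begin{equation}
\label{taylor}
|\phi_s-\phi_u|\leq\left|\frac su-1\right|D\qquad\mu\text{-a.e.}
\end{equation}
for each $s\in[\alpha u,u/\alpha]$. By \eqref{sectorial} we have $u\|\phi_u'\|\leq Kd$. For $t\geq\alpha u$ we also have
\[
\|\phi''_t\|=\|S'_{t/2}\phi'_{t/2}\|\leq\frac{2K}{\alpha u}\|\phi'_{\alpha u/2}\|\leq\frac{4K^2}{\alpha^2u^2}\,d,
\]
where the last step uses \eqref{sectorial} and $\|\phi_{\alpha u/2}\|\geq\|\phi_u\|$. Hence $\|D\|\leq(K+4K^2\alpha^{-3})d\leq cd$. Now set
\[
\psi=\left(\phi_u^2+c^{-2}D^2\right)^{1/2}.
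\]
Then $\|\psi\|^2\leq\|\phi_u\|^2+d^2=\|\phi\|^2$. The bound \eqref{majorantbound} follows from \eqref{taylor} and the Cauchy--Schwarz inequality in $\mathbb{R}^2$.
\end{proof}

It is essential that no constant appears in the inequality $\|\psi\|\leq\|\phi\|$, because we will apply the proposition at an unbounded number of scales.

\section{The Environment Seen from the Walker}
\label{Walker}

We now add a spatial shift and a walker, and state our main result.

Let $\theta$ be an invertible, bimeasurable, $\mu$-preserving map of $\Omega$ such that $P(\phi\circ\theta)=(P\phi)\circ\theta$ for all bounded measurable $\phi$. Let $p(\omega,\omega',\cdot)$ be a probability distribution on $\ZZ$, depending measurably on $\omega,\omega'\in\Omega$. We assume throughout that, for some $B<\infty$,
\begin{equation}
\label{moment}
\int P(\omega,d\omega')\sum_{z\in\ZZ}z^2p(\omega,\omega',z)\leq B\qquad\text{for all }\omega\in\Omega.
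\end{equation}
Given the whole environment, the walk $X$ starts from $X_0=0$ and, when at $x$ at time $n$, jumps to $x+z$ with probability $p(\theta^x\eta_n,\theta^x\eta_{n+1},z)$. We call it \emph{elliptic} if $p(\omega,\omega',1)$ and $p(\omega,\omega',-1)$ are always positive.

In the usual discrete-time models, $p$ does not depend on $\omega'$. We allow this dependence so as to include continuous-time walks with bounded rates and finite range, observed at integer times.

Write $\PP$ for the joint law of the environment and the walk, and take $\FFF_n=\sigma(\eta_m,X_m:m\leq n)$. The process $\eta$ is an environment with respect to this filtration. The \emph{environment seen from the walker} is $\omega_n=\theta^{X_n}\eta_n$. It is a Markov chain with kernel
\[
\Pi\phi(\omega)=\int P(\omega,d\omega')\sum_{z\in\ZZ}p(\omega,\omega',z)\phi(\theta^z\omega').
\]

\begin{thm}
\label{main}
Suppose that $P$ is sectorial and that $X_n/n$ does not converge to $0$ in probability.
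\begin{enumerate}
\item[(a)] There is a probability measure $Q\ll\mu$ with $Q\Pi=Q$.
\item[(b)] If the walk is also elliptic and $\theta^2$ is ergodic for $\mu$, then $Q$ is unique and equivalent to $\mu$. Moreover, $\nu\Pi^n\to Q$ in total variation for every probability measure $\nu\ll\mu$, and
\begin{equation}
\label{ergodic}
\frac1n\sum_{m<n}\phi(\omega_m)\to\int\phi\,dQ\qquad\PP\text{-a.s., for every }\phi\in L^1(Q).
\end{equation}
\end{enumerate}
\end{thm}

For transient walks the condition on the speed is also necessary. The criterion known for static environments, which is the case where $P$ is the identity, thus extends to all sectorial dynamics.

\begin{cor}
\label{criterion}
Suppose that $P$ is sectorial, the walk is elliptic and $\theta^2$ is ergodic. Suppose also that, with positive probability, $X$ visits $0$ only finitely often. Then $\Pi$ has an invariant probability measure equivalent to $\mu$ if and only if $X_n/n$ converges almost surely to a non-zero constant.
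\end{cor}

Both results are proved in Section \ref{MainProof}.

\section{Regular Times}
\label{Regular}

In this section, $X$ is any integer-valued process with $X_0=0$ that is adapted to the filtration of the environment. It need not be Markov, and the shift $\theta$ plays no part. We define a class of times at which the past of $X$ is nearly straight on most scales. We show that the environment has a density in $L^2$ at such times, and then that such times are plentiful.

Set $X_n=0$ for $n<0$ and write $\xi_n=X_n-X_{n-1}$. For integers $t$ and $k\geq1$, let
\[
\beta_k(t)=2^{-k}\max_{0\leq r\leq2^k}\left|X_t-X_{t-r}-r2^{-k}(X_t-X_{t-2^k})\right|.
\]
This measures the distance of the path from its chord over $[t-2^k,t]$. Given $0<\kappa\leq\frac12$ and $M<\infty$, we say that $t\geq1$ is \emph{$(\kappa,M)$-regular} if
\begin{equation}
\label{cone}
\kappa r\leq X_t-X_{t-r}\leq\frac r\kappa\qquad\text{for }1\leq r\leq t
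\end{equation}
and
\begin{equation}
\label{flat}
\sum_{k\geq1}\beta_k(t)^2\leq M.
\end{equation}
By \eqref{cone}, a regular time is the time of a first visit. So for each integer $x\geq1$ there is at most one regular $t$ with $X_t=x$. We denote it by $T_x$, and put $T_x=\infty$ if there is none.

\begin{thm}
\label{observer}
Let $P$ be sectorial with constant $K$. There is a constant $C_*$, depending only on $\kappa$, $M$ and $K$, such that for all $x\geq1$ and all measurable $\phi\geq0$,
\[
\EE\left(\phi(\eta_{T_x});T_x<\infty\right)\leq C_*\|\phi\|.
\]
\end{thm}

\begin{proof}
We construct stopping times $\sigma_0<\dots<\sigma_J$, each of which is known at the time of the previous one. We show that, when $T_x$ is finite, the last of them precedes $T_x$ by a bounded amount, and their increments are close to a deterministic geometric sequence. Proposition \ref{majorant} then yields a supermartingale along these times. Throughout, $C$ denotes a constant depending only on $\kappa$, which may change from line to line.

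\emph{Construction of the stopping times.} Set
\[
\lambda=\frac{\kappa^4}2,\qquad\delta=\frac{\lambda^2}2,\qquad\alpha=\lambda^3,\qquad a_j=(1-\delta)^jx,\qquad u_j=\delta a_j,
\]
and let $J\geq0$ be the least integer with $u_J<1/\alpha$. We think of $a_j$ as the intended time to go after $j$ steps, and of $u_j=a_j-a_{j+1}$ as the intended length of the next step.

Let $\sigma_0=0$. Given $\sigma_j$ with $j<J$, let $h_j=x-X_{\sigma_j}$. If $h_j\geq1$, let $v_j$ be the point of $[\kappa,1/\kappa]$ nearest to
\begin{equation}
\label{estimate}
\frac{X_{\sigma_j}-X_{\sigma_j-h_j}}{h_j}.
\end{equation}
Thus $h_j/v_j$ is a forecast of the time to go, made from the recent speed. Put
\[
\tilde s_j=\frac{\delta}{a_j}\left(\frac{h_j}{v_j}\right)^2,
\]
and let $s_j$ be the least even integer with $s_j\geq\tilde s_j$. The purpose of the square is to pull the true time to go towards $a_j$.

If $h_j\leq0$, or if the above rule gives a value outside $[\alpha u_j,u_j/\alpha]$, we instead let $s_j$ be the largest even integer in that interval. There is one because $u_j\geq1/\alpha$. In all cases we set $\sigma_{j+1}=\sigma_j+s_j$. Then the $\sigma_j$ are bounded stopping times, and $s_j$ is an $\FFF_{\sigma_j}$-measurable even integer in $[\alpha u_j,u_j/\alpha]$.

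\emph{The stopping times approach $T_x$.} Work on the event $\{T_x<\infty\}$, and write
\[
t=T_x,\qquad r_j=t-\sigma_j,\qquad y_j=\frac{r_j}{a_j}.
\]
We show by induction that
\begin{equation}
\label{trapped}
\lambda\leq y_j\leq\frac1\lambda,\qquad0\leq j\leq J,
\end{equation}
and that the exceptional rule for $s_j$ is never used. For $j=0$, take $r=t$ in \eqref{cone}.

Suppose that \eqref{trapped} holds for some $j<J$. Then $1\leq r_j\leq t$, so \eqref{cone} shows that the mean speed $m_j=h_j/r_j$ lies in $[\kappa,1/\kappa]$. In particular $h_j\geq1$. The ratio $e_j=m_j/v_j$ lies in $[\kappa^2,\kappa^{-2}]$, and
\[
\tilde s_j=e_j^2y_j^2u_j\geq2\alpha u_j\geq2.
\]
Rounding $\tilde s_j$ up to an even integer therefore multiplies it by a factor between $1$ and $1+1/(\alpha u_j)\leq2$. So the rounded value equals $q_jy_j^2u_j$, where
\begin{equation}
\label{qbounds}
\lambda\leq q_j\leq\frac1\lambda,\qquad|q_j-1|\leq C\left(|e_j-1|+\frac1{u_j}\right).
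\end{equation}
This value lies in $[\alpha u_j,u_j/\alpha]$, and so it is $s_j$. It follows that
\begin{equation}
\label{logistic}
y_{j+1}=F(y_j),\qquad\text{where}\quad F(y)=\frac{y-\delta q_jy^2}{1-\delta}.
\end{equation}
The map $F$ is increasing on $[0,1/\lambda]$, because $2\delta q_j/\lambda\leq1$. The first part of \eqref{qbounds} gives $F(\lambda)\geq\lambda$ and $F(1/\lambda)\leq1/\lambda$. This completes the induction.

Taking $j=J$ in \eqref{trapped}, and using $a_J<1/(\alpha\delta)$, we obtain
\begin{equation}
\label{lastgap}
1\leq T_x-\sigma_J\leq R,\qquad\text{where}\quad R=\left\lceil\frac1{\lambda\alpha\delta}\right\rceil.
\end{equation}

\emph{The relative errors are square summable.} We remain on $\{T_x<\infty\}$. For $j<J$, let $k_j$ be the least integer with $2^{k_j}\geq2r_j/\kappa$. Then $r_j+h_j\leq2^{k_j}<4r_j/\kappa$. Let $\bar m_j$ be the slope of the chord of $X$ over $[t-2^{k_j},t]$. The definition of $\beta_{k_j}(t)$, used with $r=r_j$ and with $r=r_j+h_j$, gives
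\begin{align*}
|h_j-r_j\bar m_j|&\leq2^{k_j}\beta_{k_j}(t),\\
|X_{\sigma_j}-X_{\sigma_j-h_j}-h_j\bar m_j|&\leq2^{k_j+1}\beta_{k_j}(t).
\end{align*}
As $h_j\geq\kappa r_j$, both $m_j$ and the ratio \eqref{estimate} are within $C\beta_{k_j}(t)$ of $\bar m_j$. Moving \eqref{estimate} to the nearest point of $[\kappa,1/\kappa]$ does not increase its distance from $m_j$. Hence
\[
|e_j-1|\leq C\beta_{k_j}(t).
\]
By \eqref{trapped}, the ratio $2^{k_j}/a_j$ is bounded above and below in terms of $\kappa$. Since $a_j$ is geometric, each integer occurs as $k_j$ for at most $C$ values of $j$. Also $\sum_{j<J}u_j^{-2}\leq C$. So \eqref{flat} and \eqref{qbounds} give
\begin{equation}
\label{qsum}
\sum_{j<J}(q_j-1)^2\leq C(1+M).
\end{equation}
Next, we rearrange \eqref{logistic} as
\[
y_{j+1}-1=\left(1-\frac{\delta y_j}{1-\delta}\right)(y_j-1)+\frac{\delta y_j^2}{1-\delta}(1-q_j).
\]
By \eqref{trapped} and the choice of $\delta$, this implies
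\[
|y_{j+1}-1|\leq(1-\delta\lambda)|y_j-1|+|q_j-1|.
\]
Iterating, and applying Young's convolution inequality together with \eqref{qsum}, we find that $\sum_{j<J}(y_j-1)^2\leq C(1+M)$. Since $s_j/u_j=q_jy_j^2$, we conclude that
\begin{equation}
\label{errorsum}
\sum_{j<J}\left(\frac{s_j}{u_j}-1\right)^2\leq C(1+M)\qquad\text{on }\{T_x<\infty\}.
\end{equation}

\emph{The supermartingale.} We may assume that $\|\phi\|<\infty$. Let $\psi_J=\sum_{r=1}^RP^r\phi$. For $j=J-1,\dots,0$, let $\psi_j$ be the function given by Proposition \ref{majorant} for $\psi_{j+1}$, with $u=u_j$. These functions are deterministic, and $\|\psi_0\|\leq\|\psi_J\|\leq R\|\phi\|$. With $c=5K^2\alpha^{-3}$, define on the whole probability space
\[
W_j=\prod_{i<j}\left(1+c^2\left(\frac{s_i}{u_i}-1\right)^2\right)^{-1/2}.
\]
Both $W_{j+1}$ and $s_j$ are $\FFF_{\sigma_j}$-measurable. The law of $\eta_{\sigma_j}$ charges no $\mu$-null set, since $\sigma_j$ takes finitely many values. Thus the Markov property and \eqref{majorantbound} give
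\[
\EE\left(W_{j+1}\psi_{j+1}(\eta_{\sigma_{j+1}})\mid\FFF_{\sigma_j}\right)=W_{j+1}P^{s_j}\psi_{j+1}(\eta_{\sigma_j})\leq W_j\psi_j(\eta_{\sigma_j}).
\]
By \eqref{errorsum}, we have $W_J\geq w:=\exp(-Cc^2(1+M))$ on $\{T_x<\infty\}$. Combining this with \eqref{lastgap},
\begin{align*}
w\,\EE\left(\phi(\eta_{T_x});T_x<\infty\right)&\leq\EE\left(W_J\sum_{r=1}^R\phi(\eta_{\sigma_J+r})\right)\\
&=\EE\left(W_J\psi_J(\eta_{\sigma_J})\right)\leq\EE\psi_0(\eta_0)\leq R\|\phi\|.
\end{align*}
The theorem follows with $C_*=R/w$.
\end{proof}

The next proposition requires no concentration of $X$ around a line. It is the reason why Theorem \ref{main} needs no rate in the law of large numbers.

\begin{prop}
\label{plentiful}
Given $\gamma,B>0$, there are $\kappa$ and $M$ with the following property. Suppose that $\EE\xi_n^2\leq B$ for all $n$, and that $\EE X_N^+\geq\gamma N$ for some $N$. Then the expected number of $(\kappa,M)$-regular times in $[1,N]$ is at least $\gamma^2N/(8B)$.
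\end{prop}

\begin{proof}
Let $Z_n=X_n-\gamma n/2$, and let $\mathcal{R}$ be the set of $t\in[1,N]$ such that $Z_t\geq Z_n$ for all $0\leq n<t$. If $\kappa\leq\gamma/2$, then every $t\in\mathcal{R}$ satisfies the lower bound in \eqref{cone}. The running maximum of $Z$ increases only at times $t\in\mathcal{R}$, and then by at most $|\xi_t|$. Therefore
\[
\frac{\gamma N}2\leq\EE\max_{0\leq n\leq N}Z_n\leq\EE\sum_{t\in\mathcal{R}}|\xi_t|\leq\left(BN\,\EE|\mathcal{R}|\right)^{1/2},
\]
so $\EE|\mathcal{R}|\geq\gamma^2N/(4B)$.

Now consider the times $t\leq N$ at which the upper bound in \eqref{cone} fails for some $r$. Take the largest such $t$, remove the corresponding interval $(t-r,t]$, and repeat with the times that remain. This covers all such times by disjoint subintervals of $(0,N]$, on each of which the mean of $|\xi_n|$ exceeds $1/\kappa$. Their number is thus at most $\kappa\sum_{n\leq N}|\xi_n|$, which has expectation at most $\kappa\sqrt BN$.

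Finally, by Proposition \ref{squarefunction}, the expected number of times $t\in[1,N]$ at which \eqref{flat} fails is at most $4BN/M$. It remains to choose $\kappa\leq\min\{\frac12,\frac\gamma2\}$ and $M$ so that $\kappa\sqrt B$ and $4B/M$ are both at most $\gamma^2/(16B)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{MainProof}

We return to the setting of Section \ref{Walker}. We first obtain an invariant density from the results of Section \ref{Regular}, and then show that, for elliptic walks, any invariant density has the properties claimed in part (b).

If $\mu(A)=0$, then $\Pi1_A\leq\sum_zP1_{\theta^{-z}A}=0$ almost everywhere. So $\Pi$ acts on densities with respect to $\mu$. We write this action as $f\mapsto f\Pi$. It is a positive contraction of $L^1(\mu)$ that preserves integrals.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Replacing $(X,\theta)$ by $(-X,\theta^{-1})$ if necessary, we can find $\gamma>0$ such that $\EE X_N^+\geq\gamma N$ for all $N$ in an infinite set $\mathcal{N}$. By \eqref{moment}, we have $\EE\xi_n^2\leq B$. Take $\kappa$ and $M$ from Proposition \ref{plentiful}. For $N\in\mathcal{N}$, let $F_N$ and $H_N$ be the densities of the measures
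\[
\frac1N\sum_{t=1}^N\PP(\omega_t\in\cdot\,)\qquad\text{and}\qquad\frac1N\sum_{t=1}^N\PP(\omega_t\in\cdot\,,\ t\text{ is regular}).
\]
Then
\[
0\leq H_N\leq F_N,\qquad\int H_N\,d\mu\geq\frac{\gamma^2}{8B},\qquad\int|F_N\Pi-F_N|\,d\mu\leq\frac2N.
\]
A regular time $t\leq N$ equals $T_x$ for some $1\leq x\leq N/\kappa$. So for $\phi\geq0$, Theorem \ref{observer} and the invariance of $\mu$ under $\theta$ give
\[
\int H_N\phi\,d\mu\leq\frac1N\sum_{1\leq x\leq N/\kappa}\EE\left(\phi(\theta^x\eta_{T_x});T_x<\infty\right)\leq\frac{C_*}\kappa\|\phi\|.
\]
Hence $\|H_N\|\leq C_*/\kappa$.

The theorem of Koml\'os \cite{Kom} states that every bounded sequence in $L^1(\mu)$ has a subsequence whose arithmetic means converge almost everywhere to an integrable function. Apply it to $(F_N)_{N\in\mathcal{N}}$, and denote the means by $\bar F_i$ and their limit by $F$. Let $\bar H_i$ be the corresponding means of the $H_N$.

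If $F$ were zero, then $\bar H_i\to0$ almost everywhere. These functions are bounded in $L^2(\mu)$, so their integrals would tend to $0$, contradicting the lower bound above. Thus $\int F\,d\mu>0$.

By dominated convergence, $\bar F_i\wedge F\to F$ in $L^1(\mu)$. Furthermore,
\[
(\bar F_i\wedge F)\Pi\leq\bar F_i+|\bar F_i\Pi-\bar F_i|,
\]
and the last term tends to $0$ in $L^1(\mu)$. Taking limits almost everywhere along a subsequence gives $F\Pi\leq F$. The two sides have the same integral, so they are equal. Normalizing $F$ gives the density of $Q$.
\end{proof}

Part (b) of the theorem is contained in the following proposition. We write $\PP_Q$ for the law of the process when $\eta_0$ has law $Q$, and
\[
b(\omega)=\int P(\omega,d\omega')\sum_zz\,p(\omega,\omega',z)
\]
for the local drift, which is bounded by \eqref{moment}.

\begin{prop}
\label{convergence}
Suppose that $P$ is sectorial, the walk is elliptic and $\theta^2$ is ergodic. Let $Q\ll\mu$ be any invariant probability measure for $\Pi$. Then $Q$ has all the properties in Theorem \ref{main}(b), and $X_n/n\to\int b\,dQ$ almost surely.
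\end{prop}

\begin{proof}
Let $A$ be the set on which $dQ/d\mu>0$. By invariance, $\Pi1_{A^c}=0$ almost everywhere on $A$. By ellipticity, the event $\{\eta_0\in A\}$ is therefore contained, up to a $\PP$-null set, in each of the events $\{\theta\eta_1\in A\}$ and $\{\theta^{-1}\eta_1\in A\}$. All three have probability $\mu(A)$, so they coincide almost surely. It follows that $A$ is invariant under $\theta^2$, and hence $\mu(A)=1$. Thus $Q$ is equivalent to $\mu$, and $\PP_Q$ is equivalent to $\PP$.

We next show that the stationary chain $(\omega_n)$ has a trivial tail $\sigma$-algebra under $\PP_Q$. Let $Z$ be a bounded tail variable. By the Markov property,
\[
\EE_Q(Z\mid\omega_0,\dots,\omega_n)=z_n(\omega_n)
\]
for uniformly bounded functions $z_n$ with $z_n=\Pi z_{n+1}$. This martingale converges to $Z$. So, by stationarity, $z_{n+1}(\omega_1)-z_n(\omega_0)\to0$ in $\PP_Q$-probability. By ellipticity and equivalence, the laws of $(\eta_0,\theta^{\pm1}\eta_1)$ under $\PP$ are absolutely continuous with respect to that of $(\omega_0,\omega_1)$ under $\PP_Q$. Hence, for both signs,
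\begin{equation}
\label{increments}
z_{n+1}(\theta^{\pm1}\eta_1)-z_n(\eta_0)\to0\qquad\text{in }L^2(\PP).
\end{equation}
The pair $(\theta\eta_1,\theta\eta_2)$ has the same law as $(\eta_0,\eta_1)$. Using \eqref{increments} once with each sign, we deduce that $z_{n+2}(\eta_2)-z_n(\eta_0)\to0$ in $L^2(\PP)$. Taking the conditional mean and variance given $\eta_0$ shows that
\begin{equation}
\label{twostep}
\|P^2z_{n+2}-z_n\|\to0\qquad\text{and}\qquad\|z_{n+2}\|^2-\|P^2z_{n+2}\|^2\to0.
\end{equation}
For any $\phi$, the bound \eqref{sectorial} gives
\[
\|P^4\phi-P^2\phi\|\leq2\|\phi_2'\|\leq K\left(\|\phi\|^2-\|P^2\phi\|^2\right)^{1/2}.
\]
Taking $\phi=z_{n+2}$ and using \eqref{twostep}, we obtain $\|P^2z_n-z_n\|\to0$. A further use of \eqref{twostep} gives $\|z_{n+2}-z_n\|\to0$. As the functions are uniformly bounded, this convergence also holds in $L^1(Q)$.

Now $z_m-z_{m+2}=\Pi^{n-m}(z_n-z_{n+2})$ for $n\geq m$, and $\Pi$ is a contraction of $L^1(Q)$. So $z_m=z_{m+2}$ for every $m$. The sequences in \eqref{increments} are then periodic, and must vanish identically. Thus $z_m\circ\theta=z_m\circ\theta^{-1}$ for every $m$. Each $z_m$ is therefore constant, and so is $Z$.

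If $\nu=gQ$ is a probability measure, then $\nu\Pi^n=g_nQ$, where
\[
g_n(\omega_n)=\EE_Q(g(\omega_0)\mid\omega_n)=\EE_Q(g(\omega_0)\mid\omega_n,\omega_{n+1},\dots).
\]
By the backward martingale convergence theorem and tail triviality, $g_n\to1$ in $L^1(Q)$. This proves convergence in total variation, and uniqueness follows.

Tail triviality also implies ergodicity, so \eqref{ergodic} holds by Birkhoff's theorem. Finally, $X_n-\sum_{m<n}b(\omega_m)$ is a martingale whose increments have variance at most $B$. It is thus $o(n)$ almost surely, and the last claim follows from \eqref{ergodic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
A non-zero speed gives an equivalent invariant measure by Theorem \ref{main}. Conversely, suppose that such a measure $Q$ exists. By Proposition \ref{convergence}, $X_n/n$ converges almost surely to a constant $v$. We rule out $v=0$ by the standard range argument.

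Under $\PP_Q$ the increments of $X$ are stationary. So each time has the same probability $q$ of being the time of a last visit to a site. Distinct last visits are to distinct sites, and hence
\[
nq\leq\EE_Q\left|\{X_0,\dots,X_{n-1}\}\right|.
\]
If $v=0$, the right-hand side is $o(n)$ by bounded convergence, so $q=0$. The walk then visits $0$ infinitely often $\PP_Q$-almost surely, and therefore $\PP$-almost surely, contrary to our assumption.
\end{proof}

\section{Examples}
\label{Examples}

Here we apply Theorem \ref{main} to conservative particle systems, and then show that its main hypotheses cannot be removed.

Let $\Omega=\{0,1\}^\ZZ$ with the usual shift, and let $\mu_\rho$ be the Bernoulli product measure of density $\rho\in(0,1)$. Let $P$ be the time-one kernel of the simple symmetric exclusion process, with any positive jump rate. Fix $0<p_\circ<p_\bullet<1$. The walker steps to the right with probability $p_\bullet$ from an occupied site and with probability $p_\circ$ from an empty site. Otherwise it steps to the left.

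We quote two results on this model. By \cite[Theorem 2.1]{HKT}, there are $0\leq\rho_-\leq\rho_+\leq1$ such that, for $\rho\notin[\rho_-,\rho_+]$, the ratio $X_n/n$ converges almost surely to a non-zero constant. By \cite[Theorem 1.2]{CKR}, the numbers $\rho_-$ and $\rho_+$ have a common value $\rho_c$. Since $P$ is reversible for $\mu_\rho$, the walk is elliptic and $\theta^2$ is ergodic, Theorem \ref{main} gives the following.

\begin{cor}
For every $\rho\in(0,1)\setminus\{\rho_c\}$, the exclusion process seen from the walker has a unique invariant probability measure $Q_\rho$ equivalent to $\mu_\rho$. The law of $\omega_n$ converges to $Q_\rho$ in total variation.
\end{cor}

The cited theorem of \cite{HKT} also covers the Poisson system of independent lazy symmetric random walks, which is again reversible. So the same conclusion holds for that environment outside its interval $[\rho_-,\rho_+]$. Finite-range exclusion processes with mean-zero jumps need not be reversible, but they satisfy the sector condition \eqref{sectorcondition} below \cite{Var,KLO}. Theorem \ref{main} therefore applies to every walk of non-zero speed in these environments.

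The counterexamples all come from Sinai's walk. Let $(\omega(x))_{x\in\ZZ}$ be i.i.d.\ and uniform on $\{\frac13,\frac23\}$. Let $P$ be the identity, and let the walker step right with probability $p=\omega(0)$ and left with probability $q=1-p$. This walk is recurrent \cite{Sol}.

We recall why it has no invariant density. If $f$ were one, then it would be positive, and the invariance equation would say that the flux $pf-(qf)\circ\theta$ is invariant under $\theta$. The flux would thus be constant and equal to its integral, which is the speed of the walk and so is zero. With $g=qf$ we would then have $\log(p/q)=\log g\circ\theta-\log g$. The partial sums of the i.i.d.\ variables $\log(p/q)\circ\theta^x$ would be tight, which is false. So the hypothesis on the speed is needed.

Next, keep the same $\mu$, but let the environment move deterministically, with $\eta_n=\theta^{-n}\eta_0$. Let the walker jump by $2$ with probability $\omega(0)$, and otherwise stay still. Then $X_n-n$ is Sinai's walk, so $X$ has speed $1$, while $\Pi$ is the same kernel as before. So part (a) fails for general stationary Markov environments.

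Finally, take a static environment on $\ZZ^2$ that depends only on the second coordinate. Let the first coordinate of the walker increase by one at each step, while the second performs Sinai's walk. The velocity is $(1,0)$, and again $\Pi$ is the same kernel. So part (a) does not extend to $\ZZ^2$.

\section{Appendix}

The first result justifies the terminology of Section \ref{Environments}.

\begin{prop}
\label{sector}
Let $(S_t)$ be a strongly continuous contraction semigroup on $L^2(\mu)$ with generator $L$, and write $\EEE(\phi)=-\langle L\phi,\phi\rangle$. Suppose that
\begin{equation}
\label{sectorcondition}
\langle L\phi,\psi\rangle^2\leq K_0^2\,\EEE(\phi)\EEE(\psi)
\end{equation}
for all $\phi,\psi$ in a core for $L$. Then $(S_t)$ is smooth for $t>0$ and satisfies \eqref{sectorial} with $K=\max\{1,K_0/2\}$.
\end{prop}

\begin{proof}
The inequality \eqref{sectorcondition} extends by closure to the domain of $L$. Let $\phi$ be in the domain of $L^2$, and put $y(r)=\|L\phi_r\|^2$. Then $y'(r)=-2\EEE(L\phi_r)\leq0$. Applying \eqref{sectorcondition} to $\phi_r$ and $L\phi_r$ gives
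\[
y(r)^2\leq-\tfrac12K_0^2\,\EEE(\phi_r)\,y'(r).
\]
If $y(t)>0$, we divide by $y(r)^2$, take square roots and integrate over $[0,t]$. The Cauchy--Schwarz inequality then yields
\[
t^2\leq\frac{K_0^2}2\int_0^t\EEE(\phi_r)\,dr\int_0^t\frac{-y'(r)}{y(r)^2}\,dr\leq\frac{K_0^2}{4y(t)}\left(\|\phi\|^2-\|\phi_t\|^2\right).
\]
This is the required bound, which is trivial if $y(t)=0$. The domain of $L^2$ is dense and $L$ is closed. So $S_t$ maps the whole space into the domain of $L$, and the bound holds for every $\phi$. Smoothness follows from $L^nS_t=(LS_{t/n})^n$.
\end{proof}

The second result was used in Proposition \ref{plentiful}. It is a discrete form of the theorem of Dorronsoro and Jones \cite{Dor,Jon}, and we include the short proof. The notation is that of Section \ref{Regular}.

\begin{prop}
\label{squarefunction}
For every path $X$ and every $N\geq1$,
\[
\sum_{t=1}^N\sum_{k\geq1}\beta_k(t)^2\leq4\sum_{n=1}^N\xi_n^2.
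\]
\end{prop}

\begin{proof}
Neither side depends on the path after time $N$, so we may take it to be constant from then on. Write $|\cdot|_2$ for the norm of $\ell^2(\ZZ)$. For $n\geq0$, let
\[
m_n(t)=2^{-n}(X_t-X_{t-2^n}),\qquad c_n(t)=m_n(t)-m_n(t-2^n).
\]
Since $m_{n+1}(t)=\frac12(m_n(t)+m_n(t-2^n))$, the parallelogram law gives
\[
|m_{n+1}|_2^2+\tfrac14|c_n|_2^2=|m_n|_2^2.
\]
As $m_0=\xi$, it follows that $\sum_n|c_n|_2^2\leq4|\xi|_2^2$.

On $[t-2^k,t]$, consider for $0\leq n\leq k$ the linear interpolation of $X$ between the points $t-i2^n$. For $n=0$ it agrees with $X$ at the integers, and for $n=k$ it is the chord. The interpolations at levels $n$ and $n+1$ differ by disjoint tents, of heights $2^{n-1}|c_n(t-i2^{n+1})|$. Therefore
\[
\beta_k(t)\leq\sum_{n<k}2^{n-k-1}\max_{0\leq i<2^{k-n-1}}|c_n(t-i2^{n+1})|.
\]
Bounding each maximum by the corresponding $\ell^2$ sum, we get
\[
|\beta_k|_2\leq\sum_{n<k}2^{-(k-n+3)/2}|c_n|_2.
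\]
Since $\sum_{i\geq1}2^{-(i+3)/2}<1$, Young's convolution inequality gives $\sum_k|\beta_k|_2^2\leq\sum_n|c_n|_2^2$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} S. Alili. Asymptotic behaviour for random walks in random environments. \emph{J. Appl. Probab.}, 36, 1999.

\bibitem{ABF} L. Avena, O. Blondel and A. Faggionato. Analysis of random walks in dynamic random environments via $L^2$-perturbations. \emph{Stochastic Process. Appl.}, 128, 2018.

\bibitem{BHP} R. Basu, J. Hermon and Y. Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.}, 45, 2017.

\bibitem{BCR} N. Berger, M. Cohen and R. Rosenthal. Local limit theorem and equivalence of dynamic and static points of view for certain ballistic random walks in i.i.d.\ environments. \emph{Ann. Probab.}, 44, 2016.

\bibitem{BV} S. A. Bethuelsen and F. V\"ollering. Absolute continuity and weak uniform mixing of random walk in dynamic random environment. \emph{Electron. J. Probab.}, 21, 2016.

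\bibitem{BS} E. Bolthausen and A.-S. Sznitman. On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.}, 9, 2002.

\bibitem{Bre02} J. Br\'emont. On some random walks on $\ZZ$ in random medium. \emph{Ann. Probab.}, 30, 2002.

\bibitem{Bre09} J. Br\'emont. One-dimensional finite range random walk in random medium and invariant measure equation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 45, 2009.

\bibitem{CKR} G. Conchon-Kerjan, D. Kious and P.-F. Rodriguez. Sharp threshold for the ballisticity of the random walk on the exclusion process. arXiv:2409.02096, 2024.

\bibitem{CG} J.-P. Conze and Y. Guivarc'h. Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique. \emph{Colloq. Math.}, 84/85, 2000.

\bibitem{DKL} D. Dolgopyat, G. Keller and C. Liverani. Random walk in Markovian environment. \emph{Ann. Probab.}, 36, 2008.

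\bibitem{Dor} J. R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.}, 95, 1985.

\bibitem{HKT} M. R. Hil\'ario, D. Kious and A. Teixeira. Random walk on the simple symmetric exclusion process. \emph{Comm. Math. Phys.}, 379, 2020.

\bibitem{HS} F. Huveneers and F. Simenhaus. Random walk driven by the simple exclusion process. \emph{Electron. J. Probab.}, 20, 2015.

\bibitem{Jon} P. W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 102, 1990.

\bibitem{Kom} J. Koml\'os. A generalization of a problem of Steinhaus. \emph{Acta Math. Acad. Sci. Hungar.}, 18, 1967.

\bibitem{KLO} T. Komorowski, C. Landim and S. Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem{Koz} S. M. Kozlov. The method of averaging and walks in inhomogeneous environments. \emph{Russian Math. Surveys}, 40, 1985.

\bibitem{Comp} Motions in a compressible random environment Part I: Absolute continuity of the tracer position and the law of large numbers. Preprint, arXiv:2612.37118, 2026.

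\bibitem{Per} T. Peretz. Environment viewed from the particle and slowdown for ballistic RWRE in low dimensions. arXiv:2204.12238, 2022.

\bibitem{Pli} V. A. Pliss. On a conjecture of Smale. \emph{Differ. Uravn.}, 8, 1972.

\bibitem{Ras} F. Rassoul-Agha. The point of view of the particle on the law of large numbers for random walks in a mixing random environment. \emph{Ann. Probab.}, 31, 2003.

\bibitem{RV} F. Redig and F. V\"ollering. Random walks in dynamic random environments: a transference principle. \emph{Ann. Probab.}, 41, 2013.

\bibitem{Sol} F. Solomon. Random walks in a random environment. \emph{Ann. Probab.}, 3, 1975.

\bibitem{Ste} E. M. Stein. On the maximal ergodic theorem. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 47, 1961.

\bibitem{Var} S. R. S. Varadhan. Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 31, 1995.

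\end{thebibliography}

\end{document}
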